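\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bG}{\mathbb G}
\newcommand{\hbG}{\widehat{\mathbb G}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\hcM}{\widehat{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\tcF}{\widetilde{\mathcal F}}
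\newcommand{\hLam}{\widehat\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\title[Equality and near equality in the Hausdorff--Young inequality]{Equality and Near Equality in the Hausdorff--Young Inequality for Locally Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we establish the theorems of Fournier and Russo on the Hausdorff--Young inequality for all locally compact quantum groups, where both take a new form.
For $1<p<2$ and $0<\theta<1$, the gap $1-H_{p,\theta}(\bG)$ of the scaling Hausdorff--Young constant is comparable, uniformly in $\bG$, to $1-\rho(\bG)$, where $\rho(\bG)$ is the supremum of the weights of points in the discrete quantum spaces on which $\bG$ acts square-integrably.
The constant one is attained if and only if $\bG$ has an integrable group-like projection.
The extremizers are the scaling-invariant bi-shifts when $0<\theta<1$, and the coherent superpositions of bi-shifts when $\theta=0$.
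We give a quantum group with extremizers that are not bi-shifts, and one with $H_{p,\theta}=1$ and no integrable group-like projection.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Kunze \cite{Kun} and Terp \cite{Ter17}, the Hausdorff--Young inequality holds with constant one on every locally compact group.
Babenko \cite{Bab} and Beckner \cite{Bec} showed that this constant can be lowered on the real line.
Two classical theorems explain when it cannot.
In 1974, Russo \cite{Rus} proved that equality on a unimodular group occurs only for multiples of translates of characters of compact open subgroups.
In 1977, Fournier \cite{Fou} proved that the best constant of a unimodular group without compact open subgroups is at most a number $c_p<1$ independent of the group.

Cooney \cite{Coo} and Caspers \cite{Cas} extended the inequality to the locally compact quantum groups of Kustermans and Vaes \cite{KV00,KV03}.
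Compact open subgroups are then replaced by integrable group-like projections, and their translated characters by the bi-shifts of Jiang, Liu and Wu \cite{JLW}.
Liu and Wu \cite{LW} proved Russo's theorem for unimodular Kac algebras.
Recently, Wu and Yang \cite{WYb} found that Fournier's theorem fails beyond Kac algebras: the quantum $E(2)$ group and the real quantum $az+b$ group have best constant one and no integrable group-like projection.
In \cite{WY}, they introduced the scaling Fourier transforms $\tcF_p^{(\theta)}$, $0\le\theta\le1$, which extend the twisted transforms of Youn \cite{You}.
They showed by a kernel computation that the norms $H_{p,\theta}(\bG)$ are less than one for the real quantum $az+b$ group when $1<p<2$ and $0<\theta<1$.
They also identified the extremizers as bi-shifts, under a modular invariance hypothesis when $\theta=0$ and for unimodular quantum groups when $0<\theta<1$.
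Two problems remain: to find the structure that governs $H_{p,\theta}(\bG)$, and to find the extremizers without additional hypotheses.

In this paper, we solve both problems for every locally compact quantum group.
A discrete quantum space is a product of type I factors, each carrying a probability vector of weights.
A classical point has weight one.
Let $\rho(\bG)$ be the supremum of the weights in the discrete quantum spaces on which $\bG$ acts square-integrably (Definition \ref{def:space}).
We prove in Theorem \ref{thm:fournier} that
\begin{equation}\label{eq:main}
 c_{p,\theta}\bigl(1-\rho(\bG)\bigr)\le 1-H_{p,\theta}(\bG)\le C\bigl(1-\rho(\bG)\bigr),
 \qquad 1<p<2,\quad 0<\theta<1,
\end{equation}
with positive constants independent of $\bG$.
Thus near equality forces an exact action on a discrete quantum space with an almost classical point.
As a consequence, Fournier's dichotomy holds in its original form whenever the eigenvalues of the scaling operator stay away from zero (Corollary \ref{cor:gap}).
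This includes all Kac algebras and all quantum groups with scaling constant $\nu\neq1$.
In general the original form is false, even for the scaling transforms (Proposition \ref{prop:adelic}).

In Theorem \ref{thm:russo} we determine all cases of equality.
For $0<\theta<1$, the extremizers are the scaling-invariant bi-shifts.
For the ordinary transform, they are the $\ell^2$-superpositions of coherent families of bi-shifts.
Nontrivial superpositions do occur (Proposition \ref{prop:padic}), so the modular hypothesis in \cite[Theorem 4.3]{WY} cannot be removed.
We do not characterize near equality at the endpoints $\theta=0,1$, and we do not optimize the constants in \eqref{eq:main}.

The main tool is a dimension-free rigidity theorem: an almost coassociative isometry embeds, with linear error, in an exact Frobenius isometry (Theorem \ref{thm:rigid}).
It requires no unit, trace or finiteness assumption.
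The idea of correcting a product by Hochschild cohomology goes back to Johnson \cite{Joh} and Raeburn and Taylor \cite{RT}; Kitaev \cite{Kit} proved a dimension-free stability theorem for finite-dimensional $C^*$-algebras.
Our homotopy reflects Helemskii's vanishing theorem for biprojective algebras \cite{Hel}, and our saturation step is modelled on the passage from an idempotent ring $A$ to $A\ot_AA$ \cite{Qui}.
The analytic sections of Section 3 extend those in \cite[Proposition 4.2]{WY}.
The vectors that they produce are approximate versions of the pre-subgroups of Baaj, Blanchard and Skandalis \cite{BBS}.

Section 2 fixes the notation and defines discrete $\bG$-spaces.
In Section 3, we pass from near equality to almost fixed vectors of the multiplicative unitary.
In Section 4, we prove the rigidity theorem.
In Section 5, we prove \eqref{eq:main}.
In Section 6, we classify the extremizers.
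In Section 7, we give the two examples.

\section{Preliminaries}

\subsection{Locally compact quantum groups}

Let $\bG=(\cM,\Delta,\varphi,\psi)$ be a locally compact quantum group.
We write $(\cH,\Lambda)$ for the GNS construction of $\varphi$, $J,\nabla,\sigma$ for its modular data, and $\mathcal C_\varphi$ for its centralizer.
The antipode is $S=R\tau_{-i/2}$, the modular element is $\delta$, and $\varphi\tau_t=\nu^{-t}\varphi$.
Dual objects carry hats.
Inner products are linear in the first variable, $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$, and $\omega_\xi=\omega_{\xi,\xi}$.
The following facts are from \cite{KV00,KV03}.
The multiplicative unitary $W\in\cM\overline\ot\hcM$ satisfies
\begin{equation}\label{eq:W}
 W_{12}W_{13}W_{23}=W_{23}W_{12},\qquad \Delta(x)=W^*(1\ot x)W,\qquad
 (\hat J\ot J)W(\hat J\ot J)=W^*,
\end{equation}
and $R(x)=\hat Jx^*\hat J$.
Moreover, $S((\iota\ot\hat\omega)(W))=(\iota\ot\hat\omega)(W^*)$.
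The scaling operator $P$ is given by $P^{it}\Lambda(x)=\nu^{t/2}\Lambda(\tau_t(x))$.
The unitary $P^{it}$ implements $\tau_t$ and $\hat\tau_t$, the unitary $P^{it}\ot P^{it}$ commutes with $W$, and
\begin{equation}\label{eq:P}
 P^{it}\hLam(y)=\nu^{-t/2}\hLam(\hat\tau_t(y)),\qquad \hat J\nabla^{it}\hat J=P^{it}\hat\delta^{it}.
\end{equation}
The maps $\lambda(\omega)=(\omega\ot\iota)(W)$ and $\hat\lambda(\hat\omega)=(\iota\ot\hat\omega)(W^*)$ are injective homomorphisms of the convolution algebras $\cM_*$ and $\hcM_*$.
We use the following identities and their duals:
\begin{gather}
 \hat\tau_t(\lambda(\omega))=\lambda(\omega\tau_{-t}),\qquad
 \hat\sigma_t(\lambda(\omega))=\lambda\bigl(\omega(\delta^{-it}\tau_{-t}(\cdot))\bigr),\label{eq:cov}\\
 \hat\tau_{i/2}(\lambda(\omega))=\lambda(\overline\omega R)^*=\hat R\bigl((\omega\ot\iota)(W^*)\bigr).\label{eq:half}
\end{gather}
The space $\mathcal I_\varphi$ of those $\omega\in\cM_*$ for which there is $\xi(\omega)\in\cH$ with $\omega(x^*)=\langle\xi(\omega),\Lambda(x)\rangle$, $x\in\mathfrak N_\varphi$, is dense in $\cM_*$.
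On it, $\hLam(\lambda(\omega))=\xi(\omega)$.

\begin{lemma}\label{lem:nu}
Suppose that $\cM$ or $\hcM$ has a scaling-invariant normal state. Then $\nu=1$.
\end{lemma}
\begin{proof}
By duality we may assume that the state $\omega$ is on $\cM$.
The cocycle $u_s=(D\omega:D\varphi)_s$ satisfies $\tau_t(u_s)=\nu^{-ist}u_s$, and $\omega(u_s)\ne0$ for small $s$.
Hence $\nu^{ist}=1$ for small $s$ and all $t$.
\end{proof}

\subsection{The scaling Fourier transform}

We follow \cite[Sections 2 and 3]{WY}.
The spatial spaces $L^r(\phi)$ and $L^r(\hat\phi)$ are taken with respect to $\phi=J\varphi J$ and $\hat\phi=\hat J\hat\varphi\hat J$.
The densities of $\varphi,\hat\varphi$ are $d,\hat d$, all products are closed products, and $\langle x,y\rangle=\int xy^*$.
We identify a normal functional with its density.
We identify both $L^2$ spaces with $\cH$, so that their adjoint operations become $J$ and $\hat J$.

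For $1\le r\le2$, put $\kappa_r=\frac1r-\frac12$.
By \cite{Cas}, the couple $(\cH,\cM_*)$ has intersection $\mathcal I_\varphi$, and $L^r(\phi)=(\cH,\cM_*)_{[2\kappa_r]}$ isometrically.
The Fourier transform $\tcF_r:L^r(\phi)\to L^{r'}(\hat\phi)$ sends $\omega\in\mathcal I_\varphi$ to $\lambda(\omega)\hat d^{1/r'}$.
In particular, $\tcF_2$ is the identity of $\cH$.
Put
\[
 \widehat T_{r'}(u)(y\hat d^{1/r'})=\nu^{-u/r'}\hat\tau_u(y)\hat d^{1/r'},\qquad
 \tcF_r^{(\theta)}=\widehat T_{r'}(i\kappa_r\theta)\tcF_r,\qquad 0\le\theta\le1.
\]
For real $u$, $\widehat T_{r'}(u)$ is the canonical isometry induced by $\hat\tau_u$.
By \cite[Proposition 3.4]{WY}, $\tcF_r^{(\theta)}$ extends from the analytic elements to a contraction, whose norm is denoted by $H_{r,\theta}(\bG)$.
By density, for each $x\in L^r(\phi)$ with $r<2$, the function
\begin{equation}\label{eq:thetastrip}
 s+i\kappa_r\theta\longmapsto\widehat T_{r'}(s)\tcF_r^{(\theta)}(x)
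\end{equation}
is continuous and bounded by $\|x\|_r$ on the closed strip, and holomorphic in its interior.
If $\omega\in\mathcal I_\varphi$ is entire for the scaling group and $\hat\omega\in\mathcal I_{\hat\varphi}$, then \eqref{eq:P} gives
\begin{equation}\label{eq:pairing}
 \bigl\langle\widehat T_{r'}(u)\tcF_r(\omega),\hat\omega\bigr\rangle
 =\nu^{u\kappa_r}\bigl\langle P^{iu}\xi(\omega),\hat\xi(\hat\omega)\bigr\rangle .
\end{equation}

\subsection{Group-like projections and bi-shifts}\label{sec:grouplike}

For a nonzero projection $B\in\mathcal C_\varphi$ of finite weight, put $\xi_B=\varphi(B)^{-1/2}\Lambda(B)$ and $\mu_B=\omega_{\xi_B}|_{\cM}$.
The defining formula $W^*(\Lambda(x)\ot\Lambda(y))=(\Lambda\ot\Lambda)(\Delta(y)(x\ot1))$ gives
\begin{equation}\label{eq:xiB}
 \langle W(\xi_B\ot\xi_B),\xi_B\ot\xi_B\rangle=(\mu_B*\mu_B)(B).
\end{equation}
A nonzero projection $B\in\cM$ is group-like if $\Delta(B)(1\ot B)=B\ot B$, and integrable if $\varphi(B)<\infty$.
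An integrable group-like projection is fixed by $\sigma$ and $\tau$ \cite[Proposition 4.2]{LWW}.
Hence $W$ fixes $\xi_B\ot\xi_B$, the state $\mu_B$ is idempotent, and $P\xi_B=\xi_B$.
Conversely, every normal idempotent state is $\mu_B$ for an integrable group-like projection $B$, and $B\in C_0(\bG)$ \cite[Section 4]{KS}.

We use the analytic description of bi-shifts from \cite{JLW} and \cite[Section 2]{WY}.

\begin{definition}\label{def:bishift}
A \emph{bi-shift} is a nonzero partial isometry $w\in\cM$ such that $w^*w\in\mathcal C_\varphi$, $\cS(w):=\varphi(w^*w)<\infty$, and $\lambda(w\varphi)=\cS(w)\hat w$ for a partial isometry $\hat w$ with $\hat w^*\hat w\in\mathcal C_{\hat\varphi}$.
It is \emph{scaling-invariant} if $\tau_t(w)=w$ for all $t$.
Its \emph{range states} $k$ and $\hat k$ are the states of $\cM$ and $\hcM$ given by the unit vector
\[
 \cS(w)^{-1/2}\Lambda(w)=\cS(w)^{1/2}\hLam(\hat w).
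\]
A finite or countable family $(w_n)$ of bi-shifts is \emph{coherent} if all its members have the same range states and, for $m\ne n$,
\[
 w_mw_n^*=0,\qquad \hat w_m\hat w_n^*=0,\qquad \cS(w_m)\ne\cS(w_n).
\]
\end{definition}

A bi-shift has $\hat\varphi(\hat w^*\hat w)=\cS(w)^{-1}$, $k=\cS(w)^{-1}wdw^*$ and $\hat k=\cS(w)\hat w\hat d\hat w^*$. Therefore
\begin{equation}\label{eq:bishift}
 \cS(w)^{-1/p}wd^{1/p}=k^{1/p}w,\qquad \tcF_p(k^{1/p}w)=\hat k^{1/p'}\hat w.
\end{equation}
An integrable group-like projection $B$ is a scaling-invariant bi-shift.
Indeed, $\lambda(\mu_B)$ is a contractive idempotent, hence a projection.
It is fixed by $\hat\sigma$ by \eqref{eq:cov}, because idempotence and continuity give $\mu_B(\delta^{it})=1$.

\subsection{Discrete $\bG$-spaces}

A \emph{module} is a Hilbert space $X$ with a normal unital representation $\pi$ of $\hcM$.
Thus $U^X=(\iota\ot\pi)(W)$ is a square-integrable representation of $\bG$.
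The tensor product of modules is defined by $U^{X\ot Y}=U^X_{12}U^Y_{13}$, so that $\hcM$ acts on it through the opposite of $\hat\Delta$.

\begin{definition}\label{def:space}
Let $I$ be a set partitioned into blocks, and write $i\sim j$ when $i$ and $j$ lie in the same block.
Let $\rho_i>0$, $i\in I$, be \emph{weights} whose sum over each block is one.
The associated \emph{discrete quantum space} is the Hilbert space $X$ with orthonormal basis $(\zeta_{ij})_{i\sim j}$, together with the isometry
\begin{equation}\label{eq:v}
 v:X\to X\ot X,\qquad v\zeta_{ij}=\sum_{k\sim i}\rho_k^{1/2}\,\zeta_{ik}\ot\zeta_{kj}.
\end{equation}
It is a \emph{discrete $\bG$-space} if $X$ is a module and $v$ is an intertwiner.
We let $\rho(\bG)$ be the supremum of all weights of all discrete $\bG$-spaces, with $\sup\emptyset=0$.
\end{definition}

Here $X$ is the GNS space of a product of type I factors, one for each block, with respect to the weight that gives the matrix unit $E_{ii}$ the mass $\rho_i^{-1}$.
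The basis vector $\zeta_{ij}$ is $\rho_j^{1/2}E_{ij}$, and $v^*$ is the multiplication.
Equation \eqref{eq:action} below shows that $U^X$ implements an action on this algebra.
Proper actions on such spaces with finite blocks were studied by Rollier \cite{Rol}; we allow infinite blocks.
If $K$ is a compact open subgroup of a group $G$, then $\ell^2(G/K)$ is a discrete $G$-space all of whose weights are one.

\section{Almost fixed vectors of the multiplicative unitary}

In this section, we bound the quantity
\[
 \gamma(\bG)=\inf_{\|\xi\|=1}\|W(\xi\ot\xi)-\xi\ot\xi\|^2
\]
in terms of the scaling Hausdorff--Young constant.

Fix $1<p<2$ and unit vectors $x\in L^p(\phi)$, $y\in L^p(\hat\phi)$.
Write $x=k^{1/p}w$ and $y=\hat k^{1/p}\hat w$, where $w,\hat w$ are the polar parts and $k,\hat k$ are normal states with supports $e=ww^*$ and $\hat e=\hat w\hat w^*$.
Put
\[
 w_t=k^{it}wd^{-it}\in\cM,\qquad \hat w_t=\hat k^{-it}\hat w\hat d^{it}\in\hcM.
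\]
These are strongly$^*$ continuous paths of partial isometries with range projections $e$ and $\hat e$.
For $1\le r\le2$, define
\[
 G_{r,\theta}(s,t)=\bigl\langle\widehat T_{r'}(s)\tcF_r^{(\theta)}(k^{1/r}w_t),\,\hat k^{1/r}\hat w_t\bigr\rangle .
\]
Then $|G_{r,\theta}|\le1$.
The unit vectors $\xi_t=k^{1/2}w_t$ and $\hat\xi_t=\hat k^{1/2}\hat w_t$ represent $k$ and $\hat k$, and $kw_t$ is the density of $\omega_t=\omega_{\xi_t,w_t^*\xi_t}$.
Hence, by \eqref{eq:half},
\begin{equation}\label{eq:vertices}
\begin{aligned}
 G_{2,0}(s,t)&=\langle\xi_t,P^{-is}\hat\xi_t\rangle,\\
 G_{1,0}(s,t)&=\langle\lambda(\omega_t)P^{-is}\hat w_t^*\hat\xi_t,\,P^{-is}\hat\xi_t\rangle,\\
 G_{1,1}(s,t)&=\langle\lambda(\overline{\omega_t}R)^*P^{-is}\hat w_t^*\hat\xi_t,\,P^{-is}\hat\xi_t\rangle.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:section}
Suppose that $\theta\in\{0,1\}$ and $s\in\bR$.
There is a continuous function $F$ on the strip $0\le\Re z\le\frac12$, holomorphic in the interior, such that
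\[
 |F(\kappa_r+it)|=|G_{r,\theta}(s-\theta t,t)|,\qquad 1\le r\le2,\quad t\in\bR.
\]
If $\theta=s=0$, this holds without the absolute values.
\end{lemma}
\begin{proof}
For $z=\kappa_r+it$, regard $X(z)=k^{1/r}w_t\in L^r(\phi)$ as an element of $\cH+\cM_*$.
Its boundary values are bounded and continuous in $\cH$ and $\cM_*$, respectively.
Let $c$ belong to the square $\mathcal T_\varphi^2$ of the Tomita algebra.
The pairings with $cd^{1/r'}$ are the restrictions of one bounded functional $\ell_c$ on $\cH+\cM_*$.
These functionals separate points, because $\mathcal T_\varphi^2$ is a core for $\Lambda$.
We have
\[
 \ell_c(X(z))=\langle k^{1/2}w,\,k^{\bar z}c\,d^{1/2-\bar z}\rangle .
\]
The $\cH$-valued function $z\mapsto k^zcd^{1/2-z}$ is bounded and continuous on the strip and holomorphic inside; see \cite{Ter82} and \cite[Section 2.1]{WY}.
Thus each $\ell_c\circ X$ is the Poisson integral of its boundary values, and the same is then true of $X$.
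So $X$ is bounded and continuous, and it is holomorphic by Morera's theorem.

It follows that $e^{z^2}X(z)$ lies in Calder\'on's space of the couple $(\cH,\cM_*)$.
By \cite[Lemma 4.2.3]{BL}, it is the limit in that space of functions $X_n$, each a finite sum of entire scalar functions times elements of $\mathcal I_\varphi$.
After Gaussian smoothing we may take these elements entire for the scaling group.
Then $X_n(z)\to e^{z^2}X(z)$ in $L^r(\phi)$, uniformly in $z=\kappa_r+it$.
Choose approximants $Y_n$ in the same way for $Y(z)=\hat k^{1/r}\hat w_{-t}$.
The functions
\[
 F_n(z)=\nu^{sz+i\theta z^2/2}\bigl\langle P^{is-\theta z}\xi(X_n(z)),\,\hat\xi(Y_n(\bar z))\bigr\rangle
\]
are entire.
Apply \eqref{eq:pairing} with $u=s-\theta t+i\theta\kappa_r$, and note that $\Re(sz+i\theta z^2/2)=\Re(u\kappa_r)$.
We find that $F_n(z)$ equals
\[
 \bigl\langle\widehat T_{r'}(s-\theta t)\tcF_r^{(\theta)}(X_n(z)),\,Y_n(\bar z)\bigr\rangle
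\]
times a factor of modulus one, which is independent of $n$ and equals one if $\theta=s=0$.
Hence $F_n$ converges uniformly on the strip, and $F=e^{-2z^2}\lim_nF_n$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:fixed}
Suppose that $1<p<2$ and $0<\theta<1$.
Then $\gamma(\bG)\le C_{p,\theta}(1-H_{p,\theta}(\bG))$, with a constant independent of $\bG$.
\end{proposition}
\begin{proof}
In this proof, $C$ denotes constants depending only on $p$ and $\theta$.
Let $\eps>1-H_{p,\theta}(\bG)$; we may assume that $\eps$ is small.
Choose $x,y$ with $|G_{p,\theta}(0,0)|>1-\eps$.

If $F$ is holomorphic and $|F|\le1$ on a strip, then the integral of $1-|F|$ against the harmonic measure of a point $z_0$ is at most $1-|F(z_0)|$.
The density of this measure is bounded below on bounded boundary intervals.
Applying this to \eqref{eq:thetastrip}, paired with $y$, and then to Lemma \ref{lem:section}, we obtain
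\[
 \int_0^2\bigl(1-|G_{p,j}(s,0)|\bigr)ds\le C\eps,\qquad
 \int_0^1\bigl(1-|G_{r,j}(s-jt,t)|\bigr)dt\le C\bigl(1-|G_{p,j}(s,0)|\bigr)
\]
for $j=0,1$ and $r=1,2$.
Therefore the integral of $1-|G_{r,j}|$ over $[0,1]^2$ is at most $C\eps$.
So there is a single point $(s,t)$ at which all three numbers in \eqref{eq:vertices} have modulus at least $1-C\eps$.

Write $\approx$ for equality up to $C\sqrt\eps$ in norm.
Put $\xi=\xi_t$, $\zeta=w_t^*\xi_t$ and $\eta=P^{-is}\hat w_t^*\hat\xi_t$, and choose unit vectors $\xi',\zeta'$ with $\overline{\omega_t}R=\omega_{\xi',\zeta'}$.
By the first line of \eqref{eq:vertices}, $P^{-is}\hat\xi_t\approx\xi$ up to a phase.
After changing the phases of $\zeta$ and $\zeta'$, the other two lines become
\[
 W(\xi\ot\eta)\approx\zeta\ot\xi,\qquad W(\xi'\ot\xi)\approx\zeta'\ot\eta.
\]
The pentagon equation, applied to $\xi'\ot\xi\ot\eta$, now gives
\[
 W(\zeta'\ot\zeta)\ot\eta\approx\zeta'\ot W(\eta\ot\eta).
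\]
Pairing the first leg with $\zeta'$, we get $W(\eta\ot\eta)\approx\xi''\ot\eta$ for a unit vector $\xi''$.
The pentagon equation, applied to $\eta\ot\eta\ot\eta$, gives $W(\xi''\ot\xi'')\ot\eta\approx\xi''\ot\xi''\ot\eta$.
Hence $\gamma(\bG)\le C\eps$.
\end{proof}

\section{Rigidity of coassociative isometries}

In this section, we turn approximate coassociativity into an exact discrete $\bG$-space.
For an isometry $v:Y\to Y\ot Y$, let $v_i:Y^{\ot n}\to Y^{\ot(n+1)}$ apply $v$ to the $i$th factor.
For $i<j$ we always have
\begin{equation}\label{eq:far}
 v_{j+1}v_i=v_iv_j,\qquad v_{j+1}^*v_i=v_iv_j^*,\qquad v_i^*v_{j+1}=v_jv_i^*.
\end{equation}
Put
\[
 \eps(v)=\|v_1v-v_2v\|,\qquad Q=Q_v=v_2^*v_1\in\cB(Y\ot Y).
\]
We call $v$ a \emph{Frobenius isometry} if $\eps(v)=0$ and $Q=vv^*$.
This is a Q-system in the sense of Longo \cite{Lon}, without a unit.

\begin{theorem}\label{thm:rigid}
There are absolute constants $\eps_0,C>0$ with the following property.
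Suppose that $Y$ is a module and $v:Y\to Y\ot Y$ is an isometric intertwiner with $\eps(v)\le\eps_0$.
Then there are a module $X$, an intertwining Frobenius isometry $\tilde v:X\to X\ot X$, and an isometric intertwiner $j:Y\to X$ such that
\[
 \|\tilde vj-(j\ot j)v\|\le C\eps(v).
\]
\end{theorem}

In the next three lemmas, $v$ is an isometric intertwiner and $\eps=\eps(v)$ is sufficiently small.
The symbols $\approx$ and $\equiv$ denote equality in operator norm up to $O(\eps)$ and $O(\eps^2)$, with absolute constants.

\subsection{Saturation}

\begin{lemma}\label{lem:proj}
There is an intertwining projection $f$ on $Y\ot Y$ with
\[
 Q\approx f,\qquad v_1f\approx v_2f,\qquad fv\approx v.
\]
If $\|Q-vv^*\|\le\frac12$, then $Q\approx vv^*$.
\end{lemma}
\begin{proof}
By \eqref{eq:far}, $Q^2=(v_3v_2)^*v_1v_1$.
Since $\|v_1v_1-v_2v_1\|\le\eps$ and $\|v_3v_2-v_2v_2\|\le\eps$, we have $\|Q^2-Q\|\le2\eps$.
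Hence
\[
 E=\tfrac12+(Q-\tfrac12)\bigl(1+4(Q^2-Q)\bigr)^{-1/2}
\]
is an idempotent with $E\approx Q$.
Let $f$ be its range projection.
For a unit vector $\zeta=f\zeta$, put $s=\|(v_1-v_2)\zeta\|$.
Then $s^2=2\Re\langle(1-Q)\zeta,\zeta\rangle$, and
\[
 (s+2\eps)^2\ge\|(v_1v_1-v_3v_2)\zeta\|^2=2\Re\langle(1-Q^2)\zeta,\zeta\rangle
 =2s^2-2\Re\langle(1-Q)^2\zeta,\zeta\rangle .
\]
Since $E$ commutes with $Q$, we have $(1-Q)^2\zeta=(E-Q)^2\zeta=O(\eps^2)$.
Thus $s=O(\eps)$, which says that $v_1f\approx v_2f$.
It follows that $Q^*f\approx f$, and so $Q\approx E=fE\approx fQ\approx f$.

Both $Qv\approx v$ and $Q^*v\approx v$ follow from $v_1v\approx v_2v$.
Hence $fv\approx v$, and $D=Q-vv^*$ satisfies $D^2\approx D$.
If $\|D\|\le\frac12$, then $\|D\|\le\frac12\|D\|+O(\eps)$.
\end{proof}

\begin{lemma}\label{lem:saturate}
Let $X=f(Y\ot Y)$.
There are isometric intertwiners $\tilde v:X\to X\ot X$ and $j:Y\to X$ with
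\[
 \eps(\tilde v)=O(\eps),\qquad Q_{\tilde v}\approx\tilde v\tilde v^*,\qquad \tilde vj\approx(j\ot j)v.
\]
If $\eps=0$, then $f=Q$, $j=v$, and $\tilde v=v_1v_1|_X$ is a Frobenius isometry.
\end{lemma}
\begin{proof}
Let $t_2:X\to Y^{\ot2}$ be the inclusion, and put $t_{n+1}=v_1t_n$.
For $2\le n\le5$ we claim that
\begin{equation}\label{eq:trees}
 v_it_n\approx t_{n+1},\qquad 1\le i\le n.
\end{equation}
For $n=2$ this is Lemma \ref{lem:proj}.
For $n\ge3$ and $i\ge2$, induction gives $v_iv_1t_{n-1}\approx v_1v_{i-1}t_{n-1}\approx t_{n+1}$.

On $Y^{\ot4}$ we have $f\ot1\approx v_2^*v_1$ and $1\ot f\approx v_4^*v_3$.
Thus $(f\ot f)t_4\approx t_4$ by \eqref{eq:trees}.
Let $\tilde v$ and $j$ be the isometries in the polar decompositions of $(f\ot f)t_4$ and $fv$.
Then $\tilde v\approx t_4$ and $j\approx v$.
By \eqref{eq:trees}, $(\tilde v\ot1)\tilde v\approx t_6\approx(1\ot\tilde v)\tilde v$.
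Also $\tilde vj\approx v_1v_1v\approx v_1v_2v\approx(j\ot j)v$.

For the Frobenius relation we use the following observation.
Let $z$ be a contraction with values in $Y^{\ot n}$, $n\in\{3,4\}$, such that $v_iz\approx v_1z$ for all $i\le n$.
Then $z'=v_2^*z$ satisfies $v_iz'\approx z$ for all $i\le n-1$.
Indeed,
\[
 v_1z'=v_3^*v_1z\approx z,\qquad v_1v_iz'\approx v_{i+1}v_1z'\approx v_{i+1}z\approx v_1z .
\]

Let $\tilde f$ be the projection given by Lemma \ref{lem:proj} for $\tilde v$, and regard it as a map $z:X\ot X\to Y^{\ot4}$.
Since $z=(f\ot f)z$, we have $v_1z\approx v_2z$ and $v_3z\approx v_4z$.
Lemma \ref{lem:proj} for $\tilde v$ gives $v_1v_1z\approx v_3v_3z$.
Now
\[
 v_3v_3z\approx v_1v_1z\approx v_2v_1z\approx v_2v_2z\approx v_3v_2z,
\]
so $v_2z\approx v_3z$.
Using the observation twice, we find $z''$ with $z\approx v_1v_1z''$ and $v_1z''\approx v_2z''$.
Then $z''\approx Qz''\approx fz''$, so $\tilde f\approx\tilde vfz''$ and $\tilde v\tilde v^*\tilde f\approx\tilde f$.
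Since also $\tilde f\tilde v\approx\tilde v$, we conclude that $\tilde v\tilde v^*\approx\tilde f\approx Q_{\tilde v}$.
\end{proof}

\subsection{Correction}

\begin{lemma}\label{lem:newton}
Suppose that $\|Q-vv^*\|\le\frac12$.
Then there is an isometric intertwiner $v'\approx v$ with $\eps(v')=O(\eps^2)$.
\end{lemma}
\begin{proof}
For an intertwiner $g:Y\to Y^{\ot n}$, put
\[
 \partial_0g=(1\ot g)v,\qquad \partial_ig=v_ig\quad(1\le i\le n),\qquad \partial_{n+1}g=(g\ot1)v,
\]
and $m_ig=v_i^*g$ for $1\le i<n$.
Let $\partial=\sum_i(-1)^i\partial_i$.
Then $m_i\partial_i=1$, $\partial_0m_i=m_{i+1}\partial_0$, and the relations \eqref{eq:far} hold.
So does $m_i\partial_{n+1}=\partial_nm_i$ for $i<n$.
As operators on these spaces of intertwiners,
\[
 \partial_{j+1}\partial_i\approx\partial_i\partial_j\quad(i\le j),\qquad \partial^2\approx0,\qquad
 m_i\partial_{i+1}\approx\partial_im_i\approx m_{i+1}\partial_i\quad(1\le i<n).
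\]
The last relations express $Q\approx vv^*$, which holds by Lemma \ref{lem:proj}.
All these relations hold modulo $\equiv$ when applied to an intertwiner of size $O(\eps)$.

Let $A=v_2v-v_1v$.
Expanding the five terms gives $\partial A=(v_3v_1-v_1v_2)v=0$.
If $u=O(\eps)$, then replacing $v$ by $v+u$ replaces $A$ by $A+\partial u$, modulo $\equiv$.
We first solve $\partial u\equiv-A$.

Applying $m_1$ to $\partial A=0$ gives $m_1\partial_0A-A+(\partial_1-\partial_2+\partial_3)m_1A\equiv0$. That is,
\[
 A':=A+\partial m_1A\equiv m_1\partial_0A+\partial_0m_1A.
\]
We have $\partial_1\partial_0\approx\partial_0\partial_0$ and
$\partial_1m_1\partial_0\approx m_2\partial_1\partial_0\approx m_2\partial_0\partial_0=\partial_0m_1\partial_0$.
Hence $\partial_0A'\equiv\partial_1A'$.
Since $\partial A'\equiv0$, it follows that $(\partial_2-\partial_3+\partial_4)A'\equiv0$.
Applying $m_2$ gives $A'\equiv(\partial_2-\partial_3)m_2A'$.
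Moreover,
\[
 \partial_0m_2A'=m_3\partial_0A'\equiv m_3\partial_1A'=\partial_1m_2A'.
\]
Thus $A'\equiv\partial m_2A'$, and $u=m_1A-m_2A'$ satisfies $u=O(\eps)$ and $\partial u\equiv-A$.

It remains to make the correction isometric.
For $T\in\cB(Y)$, put
\begin{equation}\label{eq:E}
 E_1(T)=v^*(T\ot1)v,\qquad E_2(T)=v^*(1\ot T)v.
\end{equation}
From $v_1v\approx v_2v$ we get $E_i^2\approx E_i$ and $(v_1v)^*\partial u\equiv(E_2-E_1)(v^*u)$.
On the other hand, $2\Re((v_1v)^*A)=-A^*A\equiv0$.
So $h=\Re(v^*u)$ satisfies $E_1h\equiv E_2h$, and $h'=E_1h$ satisfies $E_1h'\equiv h'\equiv E_2h'$.
For $T=h-2h'$ we obtain
\[
 v^*\partial T=(E_1+E_2-1)T\equiv(2h'-h)-2h'=-h.
\]
Hence $u'=u+\partial T$ satisfies $\partial u'\equiv-A$ and $(v+u')^*(v+u')\equiv1$.
The isometry $v'$ in the polar decomposition of $v+u'$ satisfies $v'\equiv v+u'$, and so has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
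Start from the isometry of Lemma \ref{lem:saturate} and apply Lemma \ref{lem:newton} repeatedly.
For small $\eps_0$, the defects decrease quadratically and the total displacement is $O(\eps)$.
In particular, the hypothesis of Lemma \ref{lem:newton} holds at every step and in the limit.
The limit is coassociative, and it is a Frobenius isometry by the last assertion of Lemma \ref{lem:proj}.
\end{proof}

\subsection{Exact Frobenius isometries}

The next lemma is a relative of Ambrose's structure theorem for $H^*$-algebras \cite{Amb}.

\begin{lemma}\label{lem:structure}
Suppose that $v$ is an intertwining Frobenius isometry on a module $X\ne0$.
Let $X_1,X_2$ be the smallest closed subspaces with $vX\subset X_1\ot X_2$, and put $X_0=X_1\cap X_2$.
Then $(X_0,v)$ is a discrete $\bG$-space, and its weights satisfy
\[
 \|v^*(\zeta\ot\eta)\|^2\le\sup_i\rho_i\qquad\text{for all unit vectors }\zeta,\eta\in X.
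\]
\end{lemma}
\begin{proof}
Consider the weakly closed unital algebras
\[
 \cN_1=\{T\in\cB(X):vT=(T\ot1)v\},\qquad \cN_2=\{T\in\cB(X):vT=(1\ot T)v\}.
\]
They commute.
With the notation \eqref{eq:E}, the relation $vv^*=v_1^*v_2$ gives
\[
 vE_1(T)=v_1^*(T\ot1\ot1)v_2v=v_1^*(T\ot1\ot1)v_1v=(E_1(T)\ot1)v.
\]
So $E_1$ is a normal positive projection of $\cB(X)$ onto $\cN_1$.
Thus $\cN_1$ is a von Neumann algebra, and it is a product of type I factors by Tomiyama's theorem \cite{Tom}.
The same holds for $\cN_2$.
By coassociativity, the operators $(1\ot\eta^*)v$, $\eta\in X$, lie in $\cN_2$.
Their commutant is $\cN_1$, so $\cN_1=\cN_2'$.

Therefore $X=\bigoplus_a\cK_a\ot\cL_a$, with $\cN_1=\prod\cB(\cK_a)$ and $\cN_2=\prod\cB(\cL_a)$.
The definitions of $\cN_1$ and $\cN_2$ force
\[
 v(x\ot y)=x\ot\Omega_a\ot y,\qquad x\in\cK_a,\quad y\in\cL_a,
\]
for a unit vector $\Omega_a\in\cL_a\ot\cK_a$.
Take a Schmidt decomposition $\Omega_a=\sum_k\rho_k^{1/2}y_k\ot x_k$ with $\rho_k>0$.
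The vectors $\zeta_{ij}=x_i\ot y_j$ form an orthonormal basis of $X_0$ and satisfy \eqref{eq:v}.
If tensors are viewed as Hilbert--Schmidt operators, the $a$th component of $v^*(\zeta\ot\eta)$ is the product $\zeta_a\overline{\Omega_a}\eta_a$.
This proves the inequality.

Finally, $X_1\ot X$ is the closed span of $(1\ot\cB(X))vX$.
The subspace $vX$ is invariant under $\hat\Delta^{\mathrm{op}}(\hcM)$, and $(1\ot\hcM)\hat\Delta^{\mathrm{op}}(\hcM)$ spans a weakly dense subspace of $\hcM\overline\ot\hcM$ \cite{KV00}.
Hence $(\hcM\ot1)vX\subset X_1\ot X$, so $X_1$ is a submodule.
The same argument applies to $X_2$.
\end{proof}

\begin{lemma}\label{lem:auto}
Suppose that $(X,v)$ is a discrete quantum space and $(V_t)$ is a strongly continuous unitary group with $vV_t=(V_t\ot V_t)v$.
Then $(V_t)$ has pure point spectrum. If $\rho_i>\frac12$, then $V_t\zeta_{ii}=\zeta_{ii}$.
\end{lemma}
\begin{proof}
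The group normalizes $\cN_1$.
By continuity it fixes each minimal central projection, so it preserves the subspace of each block.
For any unit vector $\zeta$ in such a subspace, the reduced density of $v_1v\zeta$ on the middle factor is the operator $\zeta_{kl}\mapsto\rho_k\rho_l\zeta_{kl}$ on that subspace.
It does not depend on $\zeta$, so it commutes with $V_t$.
Its eigenspaces are finite-dimensional, which proves the first assertion.
If $\rho_i>\frac12$, the top eigenspace is $\mathbb C\zeta_{ii}$, so $V_t\zeta_{ii}=c\zeta_{ii}$.
Since $\langle v\zeta_{ii},\zeta_{ii}\ot\zeta_{ii}\rangle\ne0$, we get $c^2=c$.
\end{proof}

\section{The scaling Hausdorff--Young constant}

In this section, we prove the quantum form of Fournier's theorem.
It remains to construct a near-extremizer from a point of large weight.

\begin{lemma}\label{lem:test}
Suppose that $\hat\omega$ is a normal state on $\hcM$ with $\|\hat\omega*\hat\omega-\hat\omega\|<\frac14$ and $\hat\omega(\hat\delta^{it})=1$ for all $t$.
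Suppose that $a=(\iota\ot\hat\omega)(W)$ is positive and $\|a-a^2\|\le\eps\le10^{-4}$.
Then
\[
 H_{p,\theta}(\bG)\ge1-10\eps,\qquad 1<p<2,\quad 0\le\theta\le1.
\]
If $a=a^2$, then $a$ is an integrable group-like projection.
\end{lemma}
\begin{proof}
We have $S(a)=\hat\lambda(\hat\omega)=a^*=a$, so $a$ is fixed by $\tau$ and $R$.
By the dual of \eqref{eq:cov}, $\hat\omega$ is scaling-invariant and $a\in\mathcal C_\varphi$.
Lemma \ref{lem:nu} gives $\nu=1$.
Since $\sigma^\psi_t=R\sigma_{-t}R=\operatorname{Ad}(\delta^{it})\sigma_t$, the element $a$ commutes with $\delta$.

Let $\chi$ be the indicator function of $\{\Re z>\frac12\}$ and put $B_1=\chi(a)$.
Then $\|a-B_1\|\le2\eps$.
The function $\chi$ is holomorphic near the spectrum of $\hat\omega$ in the Banach algebra $\hcM_*$.
The idempotent $\chi(\hat\omega)$ takes the value one at the identity, so $B_1=\hat\lambda(\chi(\hat\omega))\neq0$.
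Choose $\hat\omega'\in\mathcal I_{\hat\varphi}$ with $\|\hat\omega'-\hat\omega\|\le\frac14$, and put $a'=\hat\lambda(\hat\omega')\in\mathfrak N_\varphi$.
Then $B_1\le16B_1a'^*a'B_1$.
As $B_1\in\mathcal C_\varphi$, this gives $\varphi(B_1)<\infty$.

Write $\hat\omega=\omega_\zeta$, and let $B\le B_1$ be any nonzero projection in $\mathcal C_\varphi$.
Then $\|(W-1)(\xi_B\ot\zeta)\|^2=2-2\mu_B(a)\le4\eps$.
The triangle inequality gives
\[
 2-2(\mu_B*\mu_B)(a)=\|(W_{13}W_{23}-1)(\xi_B\ot\xi_B\ot\zeta)\|^2\le16\eps,
\]
and therefore
\begin{equation}\label{eq:B1}
 (\mu_B*\mu_B)(B_1)\ge1-10\eps.
\end{equation}
First take $B=B_1$.
By \eqref{eq:xiB}, $\|\mu_{B_1}*\mu_{B_1}-\mu_{B_1}\|\le2\sqrt{20\eps}<\frac14$.
So the continuous function $g(t)=\mu_{B_1}(\delta^{it})$ satisfies $|g^2-g|<\frac14$ and $g(0)=1$.
Hence $\Re g>\frac12$ everywhere.
Averaging over $t$ shows that $B=B_1\mathbf 1_{\{1\}}(\delta)$ is nonzero.

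From now on we use this $B$.
It is fixed by $\sigma$, $\tau$ and $R$, and $(\mu_B*\mu_B)(\delta^{it})=1$.
Thus \eqref{eq:B1} gives $(\mu_B*\mu_B)(B)\ge1-10\eps$.
Since $\delta B=B$, the state $\mu_B$ is invariant under $R$ as well as $\tau$.
By \eqref{eq:cov} and \eqref{eq:half}, $b=\lambda(\mu_B)$ is a self-adjoint contraction fixed by $\hat\sigma$ and $\hat\tau$.
Moreover, $\hLam(b)=\varphi(B)^{-1/2}\xi_B$, and $\langle b\xi_B,\xi_B\rangle\ge1-10\eps$ by \eqref{eq:xiB}.
For the unit vector $x=\varphi(B)^{-1/p}Bd^{1/p}$, Jensen's inequality gives
\[
 \|\tcF_p^{(\theta)}(x)\|_{p'}^{p'}=\varphi(B)\hat\varphi(|b|^{p'})
 =\langle|b|^{p'-2}\xi_B,\xi_B\rangle\ge\langle|b|^{p'}\xi_B,\xi_B\rangle\ge(1-10\eps)^{p'}.
\]

If $a=a^2$, then $a=B_1$ and $W$ fixes $a\cH\ot\zeta$ pointwise.
Hence
\[
 \Delta(a)(1\ot a)=(\iota\ot\iota\ot\omega_\zeta)(W_{13}W_{23})(1\ot a)=a\ot a.\qedhere
\]
\end{proof}

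\begin{proposition}\label{prop:converse}
Suppose that a discrete $\bG$-space has a weight $\rho_0\ge1-10^{-5}$.
Then
\[
 H_{p,\theta}(\bG)\ge1-20(1-\rho_0),\qquad 1<p<2,\quad 0\le\theta\le1.
\]
Moreover, either $\bG$ has an integrable group-like projection, or $P$ has an eigenvalue at most $2(1-\rho_0)$.
\end{proposition}
\begin{proof}
Let $U=U^X$ and $u_{ij,kl}=(\iota\ot\omega_{\zeta_{kl},\zeta_{ij}})(U)$.
Let $E_{ij}\in\cB(X)$ be the matrix units acting on the first index of the basis.
By \eqref{eq:v}, $(\zeta_{kl}^*\ot1)v=\rho_l^{1/2}E_{lk}$.
The intertwining relation can be written as $U_{13}(1\ot v)U^*=U_{12}^*(1\ot v)$.
Pairing its second leg with $\zeta_{kl}$ and taking adjoints, we get
\begin{equation}\label{eq:action}
 U(1\ot E_{kl})U^*=\sum_{i\sim j}(\rho_j/\rho_l)^{1/2}\,u_{ij,kl}\ot E_{ij}.
\end{equation}
For $k=l=0$ this is a projection.
Its diagonal entry $a=u_{00,00}$ is therefore positive, and
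\begin{equation}\label{eq:aa}
 a-a^2=\sum_{j\sim0,\ j\ne0}\frac{\rho_j}{\rho_0}\,u_{0j,00}u_{0j,00}^*\le2(1-\rho_0).
\end{equation}
Let $\hat\omega$ be the state of $\hcM$ given by $\zeta_{00}$, so that $a=(\iota\ot\hat\omega)(W)$.
Since $v$ is an intertwiner,
\[
 \|\hat\omega*\hat\omega-\hat\omega\|\le2\|v\zeta_{00}-\zeta_{00}\ot\zeta_{00}\|\le2\sqrt{2(1-\rho_0)}<\tfrac14.
\]
Lemma \ref{lem:auto}, applied to the action of $\hat\delta^{it}$ on $X$, gives $\hat\omega(\hat\delta^{it})=1$.
The first assertion now follows from Lemma \ref{lem:test}.

Suppose that there is no integrable group-like projection.
Then $a\ne a^2$, so $u_{0j,00}\ne0$ for some $j\neq0$ by \eqref{eq:aa}.
Comparing \eqref{eq:action} with its adjoint gives
\[
 S(u_{ij,kl})=u_{kl,ij}^*=\Bigl(\frac{\rho_j\rho_k}{\rho_i\rho_l}\Bigr)^{1/2}u_{lk,ji}.
\]
Applying this twice, we find $\tau_{-i}(u_{0j,00})=r\,u_{0j,00}$ with $r=\rho_j/\rho_0\le2(1-\rho_0)$.
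Hence $\tau_t(u_{0j,00})=r^{it}u_{0j,00}$.
The nonzero functional $\hat\omega'\in\hcM_*$ with $u_{0j,00}=(\iota\ot\hat\omega')(W)$ thus satisfies $\hat\omega'\hat\tau_{-t}=r^{it}\hat\omega'$.
If $w'h$ is the polar decomposition of its density, then $w'h^{1/2}$ is an eigenvector of $P^{it}=\widehat T_2(t)$ with eigenvalue $r^{it}$.
\end{proof}

\begin{theorem}\label{thm:fournier}
Suppose that $1<p<2$ and $0<\theta<1$.
There are a constant $c_{p,\theta}>0$ and an absolute constant $C$ such that every locally compact quantum group $\bG$ satisfies
\[
 c_{p,\theta}\bigl(1-\rho(\bG)\bigr)\le1-H_{p,\theta}(\bG)\le C\bigl(1-\rho(\bG)\bigr).
\]
The same holds with $\gamma(\bG)$ in place of $1-\rho(\bG)$, and the upper bounds also hold for $\theta=0,1$.
In particular, $H_{p,\theta}(\bG)=1$ if and only if $\rho(\bG)=1$, a condition independent of $p$ and $\theta$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:converse} gives $1-H_{p,\theta}(\bG)\le10^5(1-\rho(\bG))$ for $0\le\theta\le1$.
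In view of Proposition \ref{prop:fixed}, it suffices to prove $1-\rho(\bG)\le C\gamma(\bG)$, and we may assume that $\gamma(\bG)$ is small.

Let $\xi$ be a unit vector with $\eps=\|W(\xi\ot\xi)-\xi\ot\xi\|\le\eps_0$. Define
\begin{equation}\label{eq:vxi}
 v:\cH\to\cH\ot\cH,\qquad v\eta=W(\eta\ot\xi).
\end{equation}
The pentagon equation shows that the isometry $v$ is an intertwiner and that
\[
 v_1v\eta=W_{12}W_{13}(\eta\ot\xi\ot\xi),\qquad v_2v\eta=W_{12}W_{13}\bigl(\eta\ot W(\xi\ot\xi)\bigr).
\]
Hence $\eps(v)=\eps=\|v\xi-\xi\ot\xi\|$.
Take $X,\tilde v,j$ from Theorem \ref{thm:rigid}, and put $\zeta=j\xi$.
Then $\|\tilde v\zeta-\zeta\ot\zeta\|\le C\eps$, so $\|\tilde v^*(\zeta\ot\zeta)\|^2\ge1-C^2\eps^2$.
Lemma \ref{lem:structure} gives $\rho(\bG)\ge1-C^2\eps^2$.
\end{proof}

\begin{corollary}\label{cor:gap}
Suppose that $1<p<2$ and $0<\theta<1$.
Let $r(\bG)$ be the infimum of the set consisting of $1$ and the eigenvalues of $P$.
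If $\bG$ has no integrable group-like projection, then
\[
 H_{p,\theta}(\bG)\le1-c'_{p,\theta}\,r(\bG),
\]
where $c'_{p,\theta}>0$ is independent of $\bG$.
If $\nu\ne1$, then $H_{p,\theta}(\bG)\le1-c'_{p,\theta}$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:converse}, $1-\rho(\bG)\ge10^{-5}r(\bG)$, and Theorem \ref{thm:fournier} applies.
If $\nu\ne1$, then $P$ has no eigenvector by Lemma \ref{lem:nu}.
In particular, there is no integrable group-like projection, and $r(\bG)=1$.
\end{proof}

When $\tau$ is trivial, $P=1$ and $H_{p,\theta}=H_{p,0}$.
So Corollary \ref{cor:gap} contains Fournier's theorem and extends it to all Kac algebras.
Its last assertion applies to the quantum $az+b$ groups at roots of unity, which have $\nu\ne1$ \cite{VD}.

\section{Equality in the Hausdorff--Young inequality}

In this section, we prove the quantum form of Russo's theorem.

\begin{theorem}\label{thm:russo}
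Suppose that $\bG$ is a locally compact quantum group, $1<p<2$, and $x\in L^p(\phi)$ has norm one.
\begin{enumerate}
\item We have $\|\tcF_p(x)\|_{p'}=1$ if and only if
\begin{equation}\label{eq:super}
 x=\sum_nc_n\,\cS(w_n)^{-1/p}\,w_nd^{1/p},\qquad c_n>0,\quad\sum_nc_n^2=1,
\end{equation}
for a coherent family $(w_n)$ of bi-shifts.
Such an $x$ is a multiple of an embedded bi-shift if and only if the family has one member.
\item For $0<\theta<1$, we have $\|\tcF_p^{(\theta)}(x)\|_{p'}=1$ if and only if $x=\cS(w)^{-1/p}wd^{1/p}$ for a scaling-invariant bi-shift $w$.
\item For each $0\le\theta\le1$, some unit vector $x$ satisfies $\|\tcF_p^{(\theta)}(x)\|_{p'}=1$ if and only if $\bG$ has an integrable group-like projection.
\end{enumerate}
\end{theorem}

The series \eqref{eq:super} will be an eigenvector expansion.
The following lemma excludes continuous spectrum.

\begin{lemma}\label{lem:ap}
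Suppose that $\omega$ and $\mu_0$ are normal states on $\cM$ with $\omega*\mu_0=\omega$.
Then $\bG$ has an integrable group-like projection, and $t\mapsto\omega(R(\sigma_t(z)))$ is almost periodic for every $z\in\cM$.
\end{lemma}
\begin{proof}
We begin with the usual Ces\`aro argument.
Convolution on $C_0(\bG)^*$ is separately weak$^*$ continuous, and $\cM_*$ is an ideal in it \cite{KV00}.
A weak$^*$ cluster point $\mu$ of $\frac1n\sum_{j=1}^n\mu_0^{*j}$ satisfies $\mu_0*\mu=\mu=\mu*\mu$ and $\omega*\mu=\omega$.
So $\mu$ is a normal idempotent state, and $\mu=\mu_B$ for an integrable group-like projection $B$.

Define $v$ by \eqref{eq:vxi} with $\xi=\xi_B$, so that $\eps(v)=0$.
Put $V_t=\hat J\nabla^{it}\hat J=P^{it}\hat\delta^{it}$.
Since $P\xi_B=\xi_B$ and $\hat\delta^{it}$ is group-like, $vV_t=(V_t\ot V_t)v$.
Let $X=Q(\cH\ot\cH)$, $\tilde v$ and $j=v$ be as in Lemma \ref{lem:saturate}.
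The group $V_t\ot V_t$ preserves $X$ and respects $\tilde v$.
Hence it preserves $X_0$, where it has pure point spectrum by Lemma \ref{lem:auto}.
Since $\tilde vj\xi_B=j\xi_B\ot j\xi_B$, the vector $j\xi_B$ lies in the submodule $X_0$.
Thus $j$ maps $Y=\overline{\hcM\xi_B}$ into $X_0$.
Consequently, every vector of $Y$ has an almost periodic orbit under $(V_t)$.

Write $\omega=\omega_\eta$ and put $\Psi=W(\eta\ot\xi_B)\in\cH\ot Y$.
Since $\omega=\omega*\mu_B$ and $R(\sigma_t(z))=V_tR(z)V_t^*$,
\[
 \omega(R(\sigma_t(z)))=\bigl\langle(1\ot R(z))(1\ot V_t^*)\Psi,\,(1\ot V_t^*)\Psi\bigr\rangle .
\]
This function is almost periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:russo}]
\emph{Sufficiency in (1).}
Let $k,\hat k$ be the common range states of a coherent family, with supports $e,\hat e$.
Then $w_mw_n^*=\delta_{mn}e$ and $\hat w_m\hat w_n^*=\delta_{mn}\hat e$.
So $w=\sum c_nw_n$ and $\hat w=\sum c_n\hat w_n$ converge in norm, with $ww^*=e$ and $\hat w\hat w^*=\hat e$.
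By \eqref{eq:bishift}, $x=k^{1/p}w$ and $\tcF_p(x)=\hat k^{1/p'}\hat w$, and both have norm one.
The projections $w_n^*w_n$ are mutually orthogonal and lie in the centralizer, and likewise on the dual side. Hence
\begin{equation}\label{eq:DS}
 \varphi(w^*w)\,\hat\varphi(\hat w^*\hat w)=\Bigl(\sum_nc_n^2\cS(w_n)\Bigr)\Bigl(\sum_nc_n^2\cS(w_n)^{-1}\Bigr).
\end{equation}
This product equals one for a bi-shift.
It exceeds one if the family has at least two members, which proves the last sentence of (1).

\emph{Necessity in (1).}
Write $x=k^{1/p}w$ and $\tcF_p(x)=\hat k^{1/p'}\hat w$, and use the notation of Section 3 with $y=\hat k^{1/p}\hat w$.
The function $F$ of Lemma \ref{lem:section} for $\theta=s=0$ has $F(\kappa_p)=1$, so it is identically one.
By \eqref{eq:vertices},
\begin{equation}\label{eq:exact}
 \xi_t=\hat\xi_t,\qquad W(e\ot\hat w_t^*)=w_t^*\ot\hat e,\qquad t\in\bR.
\end{equation}
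The second identity holds first on the vector $\xi_t\ot\hat\xi_t$.
It extends to $e\cH\ot\hat e\cH$ by applying $\cM'\ot\hcM'$, and both sides vanish on the orthogonal complement.

Since $W$ is unitary, \eqref{eq:exact} gives $e\ot\hat w_s\hat w_t^*=w_sw_t^*\ot\hat e$.
Also $w_{s+u}w_{t+u}^*=k^{iu}w_sw_t^*k^{-iu}$.
Hence there is a continuous scalar function $c$ with
\begin{equation}\label{eq:c}
 w_sw_t^*=c(s-t)e,\qquad \hat w_s\hat w_t^*=c(s-t)\hat e.
\end{equation}
The norm-closed span $\cK$ of the $w_t$ is therefore a Hilbert space, with $b_1b_2^*=\langle b_1,b_2\rangle e$.
The maps $b\mapsto k^{it}bd^{-it}$ form a strongly continuous unitary group on $\cK$.
The spectral measure $m$ of $w$ for this group has Fourier transform $c$.

We claim that $m$ is discrete.
Put $\xi=\xi_0$, $h=k(w\,\cdot\,w^*)$ and $\eta=\hat k^{1/2}\in\cH$.
Both $w^*\xi$ and $J\xi$ represent $h$, and $\hat w^*\eta=\hat J\xi$.
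By \eqref{eq:exact}, $W(\xi\ot\hat J\xi)=w^*\xi\ot\eta$.
The last identity in \eqref{eq:W} turns this into
\[
 W(\hat Jw^*\xi\ot J\eta)=\hat J\xi\ot J\hat J\xi.
\]
Since $J$ and $\hat J$ commute up to a phase, both $\hat Jw^*\xi$ and $J\hat J\xi$ represent $hR$.
Therefore $hR*\omega_{J\eta}=hR$.
By Lemma \ref{lem:ap}, $\bG$ has an integrable group-like projection, and
\[
 h(\sigma_t(w^*w))=h(w_t^*w_t)=k(ww_t^*w_tw^*)=|c(t)|^2
\]
is almost periodic.
By Wiener's theorem, the convolution of $m$ with its reflection is discrete.
Hence $m$ is discrete, as claimed.

We may now write $w=\sum_nc_nw_n$ in $\cK$, where $c_n>0$, $\sum c_n^2=1$, and the $w_n$ are orthonormal eigenvectors:
\[
 k^{it}w_nd^{-it}=S_n^{-it}w_n,\qquad S_n>0\text{ pairwise distinct}.
\]
From here on, the index $n$ refers to these eigenvectors.
By \eqref{eq:c}, $w_t\mapsto\hat w_t$ extends to a linear isometry $b\mapsto\hat b$ on $\cK$ with $\hat b_1\hat b_2^*=\langle b_1,b_2\rangle\hat e$.
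By construction and by \eqref{eq:exact},
\[
 \hat k^{-it}\hat w_n\hat d^{it}=S_n^{-it}\hat w_n,\qquad k^{1/2}w_n=\hat k^{1/2}\hat w_n .
\]
The eigenvector equations show that $w_n^*w_n\in\mathcal C_\varphi$, $\hat w_n^*\hat w_n\in\mathcal C_{\hat\varphi}$, and
\[
 k=S_n^{-1}w_ndw_n^*,\qquad\hat k=S_n\hat w_n\hat d\hat w_n^*.
\]
Thus $S_n=\varphi(w_n^*w_n)$ and $\Lambda(w_n)=S_n\hLam(\hat w_n)$, that is, $\lambda(w_n\varphi)=S_n\hat w_n$.
So $(w_n)$ is a coherent family with range states $k,\hat k$, and $x=\sum c_nk^{1/p}w_n$ is \eqref{eq:super}.

\emph{Proof of (2).}
Sufficiency follows from \eqref{eq:bishift}, since the Fourier transform of a scaling-invariant bi-shift is fixed by $\widehat T_{p'}$.
Conversely, suppose that equality holds.
The function \eqref{eq:thetastrip} attains its maximal norm at an interior point.
As in \cite[Proposition 4.5]{WY}, the maximum principle and the strict convexity of $L^{p'}(\hat\phi)$ make it constant.
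So $\tcF_p(x)=\hat k^{1/p'}\hat w$ has norm one and is fixed by $\widehat T_{p'}(s)$ for real $s$.
Thus (1) applies, and $\hat k$ and $\hat w$ are scaling-invariant.
By Lemma \ref{lem:nu}, $\nu=1$.
It follows that $\hat\tau$ fixes every $\hat w_t$, and hence every $\hat w_n$.

We have $\hat w_n=\lambda(\omega_{\xi,w_n^*\xi})$.
By scaling invariance and \eqref{eq:half},
\[
 \hat R(\hat w_n)=(\omega_{\xi,w_n^*\xi}\ot\iota)(W^*).
\]
The vectors $w_n^*\xi$ are orthonormal, so Bessel's inequality gives $\sum_n\hat R(\hat w_n)^*\hat R(\hat w_n)\le1$.
Every term of this sum is the nonzero projection $\hat R(\hat e)$.
Hence there is only one term.
So $w$ is a bi-shift, and it is scaling-invariant by \eqref{eq:cov}.

\emph{Proof of (3).}
An integrable group-like projection is a scaling-invariant bi-shift, so it gives equality for all $\theta$.
The converse was proved above for $0\le\theta<1$.
The case $\theta=1$ reduces to $\theta=0$ by \cite[Proposition 3.5]{WY}, which provides a surjective conjugate-linear isometry $J_p$ of $L^p(\phi)$ with $\|\tcF_p(J_px)\|_{p'}=\|\tcF_p^{(1)}(x)\|_{p'}$.
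\end{proof}

\section{Bicrossed products}

In this section, we show that neither Theorem \ref{thm:fournier} nor Theorem \ref{thm:russo} can be reduced to its classical form.

We recall the construction from \cite{VV1} and \cite[Section 2]{VV2}.
Let $G_1,G_2$ be closed subgroups of a second countable locally compact group, with trivial intersection and conull product.
The equation $\alpha_g(s)g=\beta_s(g)s$ defines, almost everywhere, an action $\alpha$ of $G_1$ on $G_2$ and an action $\beta$ of $G_2$ on $G_1$.
Let $\cH=L^2(G_1\times G_2)$, with left Haar measures.
Write $L_g,L_s$ for the left translations in the two variables, and $L(\cdot)$ for their integrated forms.
Let $\alpha(F)$ and $\beta(f)$ be multiplication by $F(\alpha_g(s))$ and $f(\beta_s(g))$.
Then $\cM$ is generated by the $L_g$ and $\alpha(F)$, and $\hcM$ by the $L_s$ and $\beta(f)$.
The left Haar weights are the dual weights of these crossed products, and
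\begin{equation}\label{eq:GNS}
 \Lambda\bigl(L(f)\alpha(F)\bigr)=f\ot F=\hLam\bigl(L(F)\beta(f)\bigr).
\end{equation}
In the variables $(g,s,g',s')$, the unitary $\widehat W=\Sigma W^*\Sigma$ is a product $Z_1Z_2$.
Here $Z_1$ translates $g'$ by $\beta_s(g)$, and $Z_2$ translates $s$ by $\alpha_{g'}(s')^{-1}$.

\begin{proposition}\label{prop:padic}
Let $\ell$ be a prime, and let $\bG$ be the bicrossed product of the lower unipotent subgroup and the upper triangular subgroup of $\mathrm{PGL}_2(\bQ_\ell)$.
Then $\bG$ has an infinite coherent family of bi-shifts.
For every $1<p<2$, it has Hausdorff--Young extremizers that are not bi-shifts, including some whose support product \eqref{eq:DS} is infinite.
\end{proposition}
\begin{proof}
Write $g$ for $\left(\begin{smallmatrix}1&0\\g&1\end{smallmatrix}\right)\in G_1$ and $(a,b)$ for $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)\in G_2$.
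Put $y=a/b$ and $z=1/g$.
Matrix multiplication shows that $\alpha_g$ and $\beta_{(a,b)}$ act by
\[
 \alpha_g:\ a\mapsto a(1-g/y)^2,\quad y\mapsto y-g;\qquad\qquad \beta_{(a,b)}:\ z\mapsto az-b .
\]
The left Haar measure of $G_2$ is $|a|^{-1}|y|^{-2}\,da\,dy$.
Let $\mathfrak p=\ell\bZ_\ell$, and consider the compact open subgroups $K=\mathfrak p\subset G_1$ and $V=\{(a,b):a\in1+\mathfrak p,\ b\in\mathfrak p\}\subset G_2$.
For $n\ge1$ and $t=\ell^n$, put
\[
 g_n=t^{-1},\qquad s_n=(t^{-2},\,t^{-1}-1),\qquad V_n=s_n^{-1}Vs_n,
\]
\[
 A_n=g_n+K,\qquad C_n=Vs_n=s_nV_n=\{a\in t^{-2}(1+\mathfrak p),\ y\in t^{-1}+1+\mathfrak p\}.
\]
Also put $A=1+\mathfrak p\subset G_1$ and $C=\{a\in1+\mathfrak p,\ y\in1+\mathfrak p\}\subset G_2$.
The formulas for the actions give the following facts.
\begin{enumerate}
\item[(a)] For $g\in K$, the map $\alpha_g$ preserves $C_n$ and its measure, because $1-g/y\in1+\mathfrak p$ on $C_n$.
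\item[(b)] For $g\in A_n$, the map $\alpha_g$ carries $C_n$ onto $C$ with Jacobian of constant modulus, because $y-g\in1+\mathfrak p$ and $1-g/y\in t(1+\mathfrak p)$.
\item[(c)] The set $A_n$ is $\{z\in t+t^2\mathfrak p\}$, so $\beta_{s_n}$ carries it onto $A$ with Jacobian of constant modulus. The group $V$ preserves $A$ and its measure. Hence $V_n$ preserves $A_n$ and its measure.
\end{enumerate}
Let $e_K$ and $e_{V_n}$ be the averages of the translations over these subgroups, and put
\[
 w_n=L_{g_n}e_K\,\alpha(\mathbf 1_{C_n}),\qquad \hat w_n=L_{s_n}e_{V_n}\,\beta(\mathbf 1_{A_n}).
\]
By (a) and (c), these are partial isometries with initial projections $e_K\alpha(\mathbf 1_{C_n})$ and $e_{V_n}\beta(\mathbf 1_{A_n})$.
The modular group of a dual weight multiplies a translation by imaginary powers of the modular function and of the Radon--Nikodym derivative of the action.
Both equal one on the sets involved, so the initial projections lie in the centralizers.
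By \eqref{eq:GNS},
\[
 \Lambda(w_n)=|A_n|^{-1}\mathbf 1_{A_n\times C_n},\qquad \hLam(\hat w_n)=|C_n|^{-1}\mathbf 1_{A_n\times C_n}.
\]
Thus $w_n$ is a bi-shift, and $\cS(w_n)=|C_n|/|A_n|$ is a constant multiple of $\ell^{-2n}$.

The sets $A_n$ are pairwise disjoint, and so are the sets $C_n$.
This gives the required orthogonality.
The range states are given by the normalized indicator function of $A_n\times C_n$.
By (b) and (c), they are
\[
 k(L_g\alpha(F))=\frac{\mathbf 1_K(g)}{|C|}\int_CF,\qquad
 \hat k(L_s\beta(f))=\frac{\mathbf 1_V(s)}{|A|}\int_Af .
\]
They do not depend on $n$, so the family is coherent.
Now apply Theorem \ref{thm:russo}.
The product \eqref{eq:DS} is infinite when $\sum c_n^2\ell^{2n}=\infty$.
\end{proof}

Our second example is a quantum group of Baaj, Skandalis and Vaes \cite{BSV}.
Let $\mathcal P$ be an infinite set of primes with $\sum_{\ell\in\mathcal P}\ell^{-1}<\infty$.
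Let $\mathcal A$ be the restricted product of the fields $\bQ_\ell$, $\ell\in\mathcal P$, with respect to the rings $\bZ_\ell$.
The stabilizers of $0$ and $1$ in the affine group $\mathcal A\rtimes\mathcal A^\times$ form a matched pair.
It is proved in \cite{BSV} that their bicrossed product $\bG$ is not semi-regular.
Equivalently, the irreducible $C^*$-algebra spanned by $C_0(\bG)C_0(\hbG)$ contains no nonzero compact operator \cite[Section 2]{BSV}.

\begin{proposition}\label{prop:adelic}
This quantum group has $H_{p,\theta}(\bG)=1$ for all $1<p<2$ and $0\le\theta\le1$, and it has no integrable group-like projection.
In particular, $\rho(\bG)=1$ and this supremum is not attained.
\end{proposition}
\begin{proof}
Identify both stabilizers with $\mathcal A^\times$. Then
\[
 \alpha_g(s)=\frac s{g+s-gs},\qquad\beta_s(g)=\frac g{g+s-gs}.
\]
Let $K_n=\prod_{\ell\le n}(1+\ell\bZ_\ell)\times\prod_{\ell>n}\bZ_\ell^\times$, where $\ell$ ranges over $\mathcal P$.
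Let $\xi_n$ be the normalized indicator function of $K_n\times K_n$.
For $i=1,2$, the number $\langle Z_i(\xi_n\ot\xi_n),\xi_n\ot\xi_n\rangle$ is the probability that $g+s-gs\in K_n$, for independent uniform $g,s\in K_n$.
Since $g+s-gs=1-(1-g)(1-s)$, this probability is at least $1-\sum_{\ell>n}(\ell-1)^{-1}$, which tends to one.
Hence $\gamma(\bG)=0$, and Theorem \ref{thm:fournier} gives $H_{p,\theta}(\bG)=\rho(\bG)=1$.

Suppose that $B$ is an integrable group-like projection, and let $\hat B=\lambda(\mu_B)\in C_0(\hbG)$.
The unitary $W$ fixes $\xi_B\ot\hat B\cH$ pointwise.
Applying $\cM'$, we see that it fixes $B\cH\ot\hat B\cH$ pointwise.
It follows that $B(\mu_B\ot\iota)(\Delta(x))=\mu_B(x)B$, first for slices $x=(\iota\ot\hat\omega)(W)$ and then for all $x\in\cM$.
Therefore
\[
 B\hat B\Lambda(x)=\Lambda\bigl(B(\mu_B\ot\iota)(\Delta(x))\bigr)=\mu_B(x)\Lambda(B),\qquad x\in\mathfrak N_\varphi .
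\]
So $B\hat B\in C_0(\bG)C_0(\hbG)$ has rank one, which is a contradiction.
Finally, a weight equal to one would give an integrable group-like projection, by Proposition \ref{prop:converse}.
\end{proof}

\end{document}
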